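\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rmk}{\sl Remark}[section]
\def\bp{\noindent{\bf Proof.}\ }
\def\ep{\hfill$\square$\medskip}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\aa{{\bf a}}
\def\diver{\operatorname{div}}
\def\sign{\operatorname{sgn}}
\def\tr{\operatorname{tr}}
\def\osc{\operatorname{osc}}

\begin{document}

\title{Strong stability of reversible solutions to transport equations with one-sided Lipschitz or $BV$ coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the backward conservation equation for a bounded coefficient which is $BV$ in space, and whose divergence is a possibly singular measure bounded from above. This covers one-sided Lipschitz coefficients, for which Bouchut, James and Mancini proved weak stability of reversible solutions and asked about strong stability. We prove that, in any dimension, the viscous approximations converge strongly and uniformly in time as the viscosity $\nu$ vanishes. The coefficient may be perturbed at the same time by $o(\sqrt\nu)$ in $L^1_{loc}$. This threshold is optimal for every one-sided Lipschitz coefficient and every nonzero datum. An example shows that it is also optimal for regularization by convolution. In particular, mollifying the coefficient does not give strong convergence, even in one dimension.
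\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the approximation of the backward problem
\begin{equation}\label{back}
\partial_t\pi+\diver(\aa\pi)=0\quad\mbox{in }\Omega=(0,T)\times\R^N,\qquad \pi(T,\cdot)=\pi^T\in L^\infty(\R^N),
\end{equation}
for a bounded discontinuous coefficient $\aa$. The basic case is that of the one-sided Lipschitz condition (OSLC)
\begin{equation}\label{OSLC}
\langle\aa(t,y)-\aa(t,x),y-x\rangle\le\alpha_0(t)|y-x|^2,\qquad\alpha_0\in L^1_+(0,T).
\end{equation}
Weak solutions are then not unique. Extending the one-dimensional theory of \cite{BJ}, Bouchut, James and Mancini \cite{BJM} singled out the {\sl reversible solution}
\begin{equation}\label{formula}
\pi=\pi^T(X^T)\det\nabla X^T.
\end{equation}
Here $X^T$ is a {\sl transport flow}, that is, a Lipschitz solution to $\partial_tX^T+\aa\cdot\nabla X^T=0$ with $X^T(T,x)=x$ and $\det\nabla X^T\ge0$. They proved that such flows exist, and that $\pi$ depends continuously on $(\aa,\pi^T)$ in the weak-$*$ topologies, uniformly in time, as long as $\|\aa\|_\infty$ and $\|\alpha_0\|_1$ stay bounded \cite[Theorem 5.1]{BJM}. They left open whether strongly convergent data give convergence in $C([0,T],L^1_{loc})$ \cite[Remark 5.2]{BJM}.

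Uniqueness is now well understood. Under \eqref{OSLC}, nonnegative solutions are unique, see Cardaliaguet and Souganidis \cite{CS} and Lions and Seeger \cite{LS}. The latter paper also proves strong stability for the nonconservative equation. By \cite{AA}, bounded OSLC coefficients belong to the larger class
\begin{equation}\label{H}
\aa\in L^\infty(\Omega)\cap L^1(0,T;BV_{loc}(\R^N)),\qquad\diver\aa\le\alpha(t),\quad\alpha\in L^1_+(0,T),
\end{equation}
which arises in mean field games \cite{LS}. For $BV$ coefficients, uniqueness of bounded nonnegative solutions has recently been derived by Ambrosio, Bianchini, Renzi and Vitillaro \cite{ABRV} from the work of Bianchini and Bonicatto \cite{BB}.

For the conservative equation, uniqueness gives only weak convergence of approximations. Strong convergence is usually obtained by renormalization, as in DiPerna and Lions \cite{DPL} and Ambrosio \cite{A}, and this requires an absolutely continuous divergence. For the vanishing viscosity limit with Sobolev coefficients we refer to Ben Belgacem and Jabin \cite{BBJ} and to Bonicatto, Ciampa and Crippa \cite{BCC}. On the negative side, De Lellis, Gwiazda and \'Swierczewska-Gwiazda \cite[Section 4]{DGS} observed that the coefficients $n^{-1}\sin(nx)$ produce oscillating densities. Thus strong stability cannot hold for all approximations, and the problem is to find those for which it does.

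We consider the approximations
\begin{equation}\label{visc}
\partial_t\pi_n+\diver(\aa_n\pi_n)+\nu_n\diver(A\nabla\pi_n)=0,\qquad\pi_n(T,\cdot)=\pi_n^T,
\end{equation}
where $\nu_n\to0$ and $A(t,x)$ is a fixed bounded measurable matrix with $A\xi\cdot\xi\ge\kappa|\xi|^2$, $\kappa>0$. Our main result, Theorem \ref{strong}, is that for every coefficient in the class \eqref{H}, the solutions $\pi_n$ converge {\sl strongly} to the reversible solution provided that
\begin{equation}\label{threshold}
\|\aa_n-\aa\|_{L^1((0,T)\times B_R)}=o(\sqrt{\nu_n})\qquad\mbox{for all }R>0.
\end{equation}
Beyond its sign, nothing is assumed on the singular part of $\diver\aa$. To our knowledge the result is new already for $\aa_n=\aa$ satisfying \eqref{OSLC} and $A=\rm Id$. It is sharp in two ways. For {\sl each} OSLC coefficient and {\sl each} nonzero datum, it fails if $o$ is replaced by $O$ (Theorem \ref{sharp}). For mollifications at scale $\eps_n$, condition \eqref{threshold} holds if $\eps_n=o(\sqrt{\nu_n})$, and this restriction cannot be relaxed either (Theorem \ref{moll}).

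A difficulty is that dissipation does not disappear in the limit. If $\aa=-1$ for $x<0$ and $\aa=-2$ for $x>0$, then $\pi_\nu=\max(2-e^{x/\nu},1)$ is a stationary viscous solution, and $\nu\int|\partial_x\pi_\nu|^2=1/2$. Likewise, the usual commutators do not vanish on the singular part of the divergence. We therefore average $\pi_n$ with a kernel which, in one direction, measures distance by the mass of the limit solution. In that direction the kernel is transported by the flow, up to an error with a favourable sign. At the same time it is close to a convolution kernel at almost every point, which is enough to control the diffusion.

Several ingredients have a history. Mass coordinates are classical in one dimension, see \cite{BJ,G}. The reduction to a one-dimensional motion in the direction given by the rank one theorem appears, in Lagrangian form, in \cite{BB}. The idea of optimizing over anisotropic kernels a bound for a defect that does not depend on the kernel is due to Bouchut \cite{B} and Ambrosio \cite{A}.

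Section \ref{coef} gives the properties of the coefficients that we need. The main estimate is proved in Section \ref{core}, and the stability theorems are deduced in Section \ref{stab}. Sections \ref{optimal} and \ref{example} contain the two optimality results. The Appendix recalls the standard bounds for \eqref{visc}.

\section{Properties of $BV$ coefficients with one-sided bounded divergence}\label{coef}

In this section and the next one we reverse time, and work with $b(t,x)=-\aa(T-t,x)$. Thus
\begin{equation}\label{Hb}
b\in L^\infty(\Omega)\cap L^1(0,T;BV_{loc}(\R^N)),\qquad\diver b\ge-\alpha(t).
\end{equation}
Throughout the paper, $L^p_{loc}(\Omega)$ refers to the sets $(0,T)\times B_R$, bounded weak solutions are taken weakly-$*$ continuous on $[0,T]$, $s^\pm=\max(\pm s,0)$, and $\omega(x)=e^{-|x|}$. A mollifier is a smooth function $\eta\ge0$ with integral one, supported in the closed unit ball, and $\eta_\eps=\eps^{-N}\eta(\cdot/\eps)$.

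The space derivative of $b$ is a measure on $\Omega$, which we write as
$$Db=\nabla b\,dt\,dx+M\,|D^sb|,$$
where $\nabla b=(\partial_jb_i)_{ij}\in L^1_{loc}(\Omega)$, and $D^sb$ is the integral in time of the singular parts of $Db(t,\cdot)$. By \eqref{Hb}, $\tr\nabla b\ge-\alpha$ a.e., and $\tr M\ge0$ holds $|D^sb|$-a.e. Alberti's theorem \cite{Al}, applied for a.e. $t$, says that $M$ has rank one $|D^sb|$-a.e. We set
$$\Lambda(M)=(M_{11})^-+\sum_{(i,j)\ne(1,1)}|M_{ij}|.$$

\begin{Lm}\label{rank}
Let $\mathcal P$ be a countable dense subset of $\{P\,;\,|\det P|=1\}$. Then $\inf_{P\in\mathcal P}\Lambda(PMP^{-1})=0$ holds $|D^sb|$-a.e.
\end{Lm}
\bp A rank one matrix with positive trace is similar to $(\tr M)e_1\otimes e_1$. A rank one matrix with zero trace is similar to $s\,e_1\otimes e_2$ for every $s>0$. Multiplying $P$ by a scalar normalizes its determinant, and $\Lambda$ is continuous.\ep

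For $r>0$ and $z\in\R^N$, define the functions of $(t,x)$
\begin{equation}\label{defq}
q(z)=\frac{b(t,x+rz)-b(t,x)}r,\qquad q^s(z)=q(z)-\nabla b(t,x)z.
\end{equation}

\begin{Lm}\label{quot}
Let $0\le\psi\in C_c([0,T]\times\R^N)$ and $e,z,w\in\R^N$. Then
$$\limsup_{r\to0}\int_\Omega\psi\,\bigl(e\cdot(q^s(z)-q^s(w))\bigr)^+\le\int_\Omega\psi\,\bigl(e\cdot M(z-w)\bigr)^+d|D^sb|.$$
The integrals on the left are bounded uniformly for $r\le1$ and bounded $e,z,w$.
\end{Lm}
\bp As a measure, $q(z)-q(w)$ is the average over $s\in(0,1)$ of the translates $Db(t,\cdot+rw+rs(z-w))(z-w)$. The contribution of $\nabla b$ tends to $\nabla b\,(z-w)$ in $L^1_{loc}(\Omega)$. After scalar product with $e$, the positive part of the other contribution is at most the average of the translates of $(e\cdot M(z-w))^+|D^sb|$. Both assertions follow, since $\psi$ is uniformly continuous with compact support.\ep

\begin{Lm}\label{weaksol}
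(i) If $0\le f\in L^\infty(\Omega)$ and $\int_\Omega f(\partial_t\psi+b\cdot\nabla\psi)\ge0$ for all $0\le\psi\in C^\infty_c([0,T)\times\R^N)$, then $f=0$.

\noindent(ii) Every bounded weak solution to $\partial_t\rho+\diver(b\rho)=0$ belongs to $C([0,T],L^2(\omega\,dx))$.
\end{Lm}
\bp For (i), by approximation we may take $\psi=(T-t)e^{-t\|b\|_\infty}\omega$, for which $\partial_t\psi+b\cdot\nabla\psi<0$. For (ii), the function $\rho_\eps=\eta_\eps*\rho$ satisfies
$$(\partial_t+b\cdot\nabla)\rho_\eps=R_\eps:=\int\rho(t,y)\bigl(b(t,x)-b(t,y)\bigr)\cdot\nabla\eta_\eps(x-y)\,dy.$$
Hence, for $\zeta\in C_c^\infty(\R^N)$, $\eps\le1$ and $R$ large,
$$\Bigl|\frac d{dt}\int\zeta\rho_\eps^2\Bigr|=\Bigl|\int\rho_\eps^2\diver(\zeta b)+2\int\zeta\rho_\eps R_\eps\Bigr|\le C\bigl(1+|Db(t,\cdot)|(B_R)\bigr).$$
We integrate between any two times and let $\eps\to0$. This shows that $\int\zeta\rho^2dx$ is continuous on $[0,T]$. Since $\rho$ is bounded and weakly continuous, (ii) follows.\ep

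\section{Viscous problem, averages in mass coordinate}\label{core}

Let $b$ satisfy \eqref{Hb}, and let $\rho\ge0$ be any bounded weak solution to
\begin{equation}\label{fwd}
\partial_t\rho+\diver(b\rho)=0,\qquad\rho(0,\cdot)=\rho^0.
\end{equation}
We compare it with weak solutions $u_n\in C([0,T],L^2_{loc})$ to
\begin{equation}\label{fwdn}
\partial_tu_n+\diver(b_nu_n)=\nu_n\diver(A\nabla u_n),\qquad u_n(0,\cdot)=u_n^0.
\end{equation}
Here $0<\nu_n\to0$, $b_n$ and $A$ are bounded, and $A\xi\cdot\xi\ge0$. We assume that
\begin{equation}\label{hyp}
\begin{gathered}
u_n\ge0\mbox{ is bounded in }L^\infty(\Omega),\qquad g_n:=\sqrt{\nu_n}\,\nabla u_n\mbox{ is bounded in }L^2_{loc}(\Omega),\\
u_n^0\to\rho^0\mbox{ in }L^1_{loc}(\R^N),\qquad(b_n-b)/\sqrt{\nu_n}\to0\mbox{ in }L^1_{loc}(\Omega).
\end{gathered}
\end{equation}

\begin{Prop}\label{comparison}
Under these assumptions, $\rho\,(u_n-\rho)^+\to0$ in $L^1_{loc}(\Omega)$.
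\end{Prop}

We first construct the averages used in the proof, and study them in three lemmas. Fix $c_0>0$ and put
$$c(t)=c_0\,e^{\int_0^t\alpha},\qquad\theta(t,x)=\rho(t,x)+c(t).$$
Vectors are split as $x=(x_1,x')\in\R\times\R^{N-1}$, and the variable $t$ is often omitted. Choose nonnegative functions $\varphi\in C_c^\infty(-1,1)$ and $\chi\in C_c^\infty(\{|z'|<1\})$, both with integral one, such that $s\varphi'(s)\le0$. If $N=1$, the variables $x',z',w'$ and the factor $\chi$ are absent. For $r>0$ we define
\begin{equation}\label{defm}
\begin{gathered}
m(t,x,y)=r^{-N}\int_{x_1}^{y_1}\!\!\int_{\R^{N-1}}\theta(t,w)\,\chi\Bigl(\frac{w'-x'}r\Bigr)dw'\,dw_1,\\
K(t,x,y)=r^{-N}\varphi(m)\,\chi\Bigl(\frac{y'-x'}r\Bigr),\qquad U_n(t,x)=\int K(t,x,y)\,u_n(t,y)\,dy.
\end{gathered}
\end{equation}
We always write $y=x+rz$. Then $m$ has the sign of $z_1$, and $|m|\ge c_0|z_1|$. Hence $K$ vanishes unless $z$ lies in the fixed cylinder
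$$\Sigma=\{|z_1|\le1/c_0,\ |z'|\le1\},$$
and $U_n$ is bounded uniformly in $n$ and $r$. Set $Q(\lambda,z)=\varphi(\lambda z_1)\chi(z')$. We have
$$r^{N+1}\nabla_yK=\varphi'(m)\chi(z')\Bigl(\int\theta(x+r(z_1,w'))\chi(w')\,dw'\Bigr)e_1+\varphi(m)\bigl(0,\nabla\chi(z')\bigr).$$
By continuity of translations, as $r\to0$,
\begin{equation}\label{freeze}
m\to\theta(t,x)z_1,\qquad r^NK\to Q(\theta(t,x),z),\qquad r^{N+1}\nabla_yK\to\nabla_zQ(\theta(t,x),z),
\end{equation}
boundedly and in measure on each set $(0,T)\times B_R\times\Sigma$.

\begin{Lm}\label{identity}
The function $U_n$ is continuous on $[0,T]\times\R^N$, its first derivatives lie in $L^1_{loc}(\Omega)$, and $(\partial_t+b\cdot\nabla)U_n=E_n+V_n+W_n$, where
\begin{gather}
V_n=-\nu_n\int(A\nabla u_n)(y)\cdot\nabla_yK\,dy,\qquad W_n=\int\bigl(u_n(b_n-b)\bigr)(y)\cdot\nabla_yK\,dy,\nonumber\\
E_n=\int_\Sigma u_n(x+rz)\bigl[\varphi'(m)\chi(z')F(z)+\varphi(m)\,q'(z)\cdot\nabla\chi(z')\bigr]dz.\label{En}
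\end{gather}
Here $q=(q_1,q')$ is given by \eqref{defq}, and
\begin{equation}\label{F}
\begin{split}
F(z)={}&\int\rho(x+r(z_1,w'))\bigl[q_1(z)-q_1(z_1,w')\bigr]\chi(w')\,dw'\\
&+\int\rho(x+r(0,w'))\,q_1(0,w')\,\chi(w')\,dw'\\
&+\int_0^{z_1}\!\!\int\rho(x+rw)\,q'(w)\cdot\nabla\chi(w')\,dw'\,dw_1+c\,\bigl[q_1(z)+\alpha z_1\bigr].
\end{split}
\end{equation}
\end{Lm}
\bp Put $\chi_r=r^{1-N}\chi(\cdot/r)$, $f^r(s,x')=\int f(s,w')\chi_r(w'-x')dw'$, and $\mu=\int_{x_1}^{y_1}\rho^r(s,x')ds$. Then $rm=\mu+c\,(y_1-x_1)$. Equation \eqref{fwd} gives, in the sense of distributions in $(t,x,y)$,
$$\partial_t\mu=(\rho b_1)^r(x_1,x')-(\rho b_1)^r(y_1,x')+\int_{x_1}^{y_1}\!\!\int(\rho b')(w)\cdot\nabla\chi_r(w'-x')\,dw.$$
The space derivatives of $\mu$ are also locally bounded, so $\mu$ is locally Lipschitz in all variables. Moreover,
\begin{align*}
b(y)\cdot\nabla_y\mu&=b_1(y)\rho^r(y_1,x'),\\
b(x)\cdot\nabla_x\mu&=-b_1(x)\rho^r(x_1,x')-\int_{x_1}^{y_1}\!\!\int\rho(w)\,b'(x)\cdot\nabla\chi_r(w'-x')\,dw.
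\end{align*}
Let $\mathcal D=\partial_t+b(t,x)\cdot\nabla_x+b(t,y)\cdot\nabla_y$. Adding the three identities, rescaling $w$, and using $\dot c=\alpha c$, we get $\mathcal Dm=F$ a.e. Therefore $\int u_n\mathcal DK\,dy=E_n$.

For fixed $r$, the kernel $K$ is Lipschitz in $(x,y)$, and $|\partial_tK|\le C(1+\alpha(t))$. So $K(\cdot,x,\cdot)$ is an admissible test function in \eqref{fwdn}, and
$$\partial_tU_n=\int\bigl[u_n\partial_tK+(b_nu_n-\nu_nA\nabla u_n)\cdot\nabla_yK\bigr]dy.$$
It remains to add $b\cdot\nabla U_n=\int u_n\,b(x)\cdot\nabla_xK\,dy$.\ep

The useful feature of \eqref{F} is that increments of $b_1$ in the direction $e_1$ occur only in the last term, where their sign will be favourable. From now on $\beta(s)=((s-1)^+)^3$, and $0\le\psi\in C_c^\infty([0,T)\times\R^N)$.

\begin{Lm}\label{diffusion}
There are radii $r_n=o(\sqrt{\nu_n})$ such that, for $r=r_n$,
\begin{equation}\label{VW}
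\limsup_{n\to\infty}\int_\Omega\rho\,\psi\,\beta'(U_n)(V_n+W_n)\le0.
\end{equation}
\end{Lm}
\bp By a diagonal argument, it is enough to prove \eqref{VW} for $r=\delta\sqrt{\nu_n}$, with $\delta>0$ fixed and arbitrary. The term with $W_n$ is bounded by $Cr^{-1}\|b_n-b\|_{L^1((0,T)\times B_R)}$ for some $R$, and tends to zero.

Let $H(t,x)$ be a bounded matrix field with bounded support, and let $\lambda(t,x)\ge c_0$ be bounded. Define
\begin{gather*}
U_n^\lambda(t,x)=\int Q(\lambda(t,x),z)\,u_n(t,x+rz)\,dz,\\
I_n(H,\lambda)=-\frac1\delta\int_\Omega\int_\Sigma\beta'(U_n^\lambda)\,\bigl(H(t,x)g_n(t,x+rz)\bigr)\cdot\nabla_zQ(\lambda(t,x),z)\,dz\,dx\,dt.
\end{gather*}
We use \eqref{freeze}, the local convergence in measure of $A(t,x+rz)$ to $A(t,x)$, and the $L^2$ bound on $g_n$. The Cauchy--Schwarz inequality gives
$$\int_\Omega\rho\,\psi\,\beta'(U_n)V_n=I_n(\rho\psi A,\theta)+o(1).$$
It also shows that $I_n$ is Lipschitz with respect to $(H,\lambda)$ in $L^2((0,T)\times B_R)$, uniformly in $n$, when $H,\lambda$ are uniformly bounded and $H$ vanishes for $|x|\ge R$. Mollifying $\rho\psi A$ and $\theta$ in $x$, we are reduced to proving that $\limsup I_n(H,\lambda)\le0$ when $H$ and $\lambda$ have bounded space derivatives and $H\xi\cdot\xi\ge0$.

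In this case put $G_n=\int Q(\lambda,z)g_n(x+rz)\,dz$. Differentiation gives
$$\sqrt{\nu_n}\,\nabla U_n^\lambda=G_n+O(\sqrt{\nu_n}),\qquad r\,\partial_jG_n=-\int\partial_{z_j}Q(\lambda,z)\,g_n(x+rz)\,dz+O(r).$$
The remainders come from $\nabla\lambda$ and are measured in $L^2_{loc}(\Omega)$, where $G_n$ is bounded. Since $r/\delta=\sqrt{\nu_n}$, an integration by parts yields
\begin{align*}
I_n(H,\lambda)&=\sqrt{\nu_n}\int_\Omega\beta'(U_n^\lambda)\sum_{i,j}H_{ji}\,\partial_j(G_n)_i+O(\sqrt{\nu_n})\\
&=-\int_\Omega\beta''(U_n^\lambda)\,HG_n\cdot G_n+O(\sqrt{\nu_n}).
\end{align*}
As $\beta$ is convex, the lemma is proved.\ep

\begin{Lm}\label{commutator}
If $r=r_n=o(\sqrt{\nu_n})$, then $U_n-u_n/\theta\to0$ in $L^1_{loc}(\Omega)$, and
$$\limsup_{n\to\infty}\int_\Omega\psi\,E_n^+\le C_0\int_\Omega\psi\,\Lambda(M)\,d|D^sb|.$$
The constant $C_0$ depends only on $N,\varphi,\chi,c_0,\|\alpha\|_1$ and the $L^\infty$ bounds of $\rho$ and $u_n$.
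\end{Lm}
\bp The bound on $g_n$ shows that $u_n(t,x+r_nz)-u_n(t,x)\to0$ in $L^2_{loc}(\Omega)$, uniformly for $z\in\Sigma$. The first assertion now follows from \eqref{freeze} and $\int Q(\theta,z)dz=1/\theta$.

Formulas \eqref{En} and \eqref{F} are linear in the pair $(q,\alpha)$. We split $E_n=E_n^a+E_n^s$, where $E_n^a$ corresponds to $(\nabla b\,z,\alpha)$ and $E_n^s$ to $(q^s,0)$.

The term $E_n^a$ is a combination of the fixed locally integrable functions $\partial_jb_i$ and $\alpha$, with uniformly bounded coefficients. In these coefficients we replace $m$ by $\theta z_1$, and the translates of $\rho$ and $u_n$ by their values at $(t,x)$. The changes are bounded and tend to zero locally in measure, so the error on $E_n^a$ tends to zero in $L^1_{loc}(\Omega)$. Put $d=\sum_{j\ge2}\partial_jb_j$. Since $\int(\nabla b\,w)'\cdot\nabla\chi(w')\,dw'=-d$, the function $F$ becomes
$$\theta\sum_{j\ge2}\partial_jb_1\,z_j+\bigl[c\,(\partial_1b_1+\alpha)-\rho\,d\bigr]z_1.$$
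The integrals in $z_1$ of $\varphi'(\theta z_1)$, $z_1\varphi'(\theta z_1)$ and $\varphi(\theta z_1)$ are $0$, $-\theta^{-2}$ and $\theta^{-1}$. Therefore $E_n^a$ becomes
$$u_n\Bigl(-\frac{c\,(\partial_1b_1+\alpha)-\rho\,d}{\theta^2}-\frac d\theta\Bigr)=-\frac{c\,u_n}{\theta^2}\,(\tr\nabla b+\alpha)\le0.$$
Hence $(E_n^a)^+\to0$ in $L^1_{loc}(\Omega)$.

For $E_n^s$, recall that $u_n\ge0$ and $\varphi'(m)=-|\varphi'(m)|\sign z_1$. We use this for the last term of \eqref{F}, and bound all other terms by their absolute values:
\begin{align*}
(E_n^s)^+\le{}&C\int_\Sigma\Bigl[\bigl(\sign(z_1)\,q_1^s(z)\bigr)^-+\sum_{i\ge2}|q_i^s(z)|\Bigr]dz\\
&+C\int_\Sigma\int_{|w'|\le1}\Bigl[|q_1^s(z)-q_1^s(z_1,w')|+|q_1^s(0,w')|\Bigr]dw'\,dz.
\end{align*}
We integrate against $\psi$, and apply Lemma \ref{quot} and Fatou's lemma in $(z,w')$, noting that $q^s(0)=0$. The four terms give the following densities with respect to $|D^sb|$:
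$$\bigl(\sign(z_1)(Mz)_1\bigr)^-,\quad\sum_{i\ge2}|(Mz)_i|,\quad\bigl|(M(0,z'-w'))_1\bigr|,\quad\bigl|(M(0,w'))_1\bigr|.$$
Each of them is at most $C\Lambda(M)$.\ep

\noindent{\bf Proof of Proposition \ref{comparison}.}\ Along a subsequence, $\beta(u_n/\theta)$ has a weak-$*$ limit $\bar\beta\ge0$. Define a distribution on $(-\infty,T)\times\R^N$ by
$$\langle\sigma,\psi\rangle=-\int_\Omega\rho\,\bar\beta\,(\partial_t\psi+b\cdot\nabla\psi).$$
Given $\psi\ge0$, take $r_n$ from Lemma \ref{diffusion}. By Lemma \ref{identity}, we can test \eqref{fwd} with $\psi\beta(U_n)$, and we get
$$-\int_\Omega\rho\,\beta(U_n)(\partial_t\psi+b\cdot\nabla\psi)=\int_{\R^N}\rho^0\,\psi\beta(U_n)\big|_{t=0}+\int_\Omega\rho\,\psi\,\beta'(U_n)(E_n+V_n+W_n).$$
Since $u_n^0\to\rho^0$ strongly, $U_n(0,\cdot)$ tends in $L^1_{loc}$ to $\rho^0/(\rho^0+c_0)\le1$. Thus the initial term tends to zero. As $\beta'\ge0$, Lemmas \ref{diffusion} and \ref{commutator} give
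\begin{equation}\label{defect}
\sigma\le C_1\Lambda(M)\,|D^sb|,
\end{equation}
where $C_1$ depends on the same quantities as $C_0$, and $|D^sb|$ is extended by zero to $t\le0$. In particular $\sigma$ is a Radon measure, and $\sigma^+=h|D^sb|$ for some function $h\ge0$.

Now change variables by $\tilde x=Px$, with $|\det P|=1$. The functions $\rho,u_n,\theta,\bar\beta$ are simply composed with $P^{-1}$. The coefficients $b,b_n,A$ become $Pb,Pb_n,PAP^t$, and $D^sb$ becomes the image of $PMP^{-1}|D^sb|$. All the assumptions of this section remain true, with the same $\alpha$ and the same $L^\infty$ bounds on $\rho$ and $u_n$. So \eqref{defect} holds in the new variables {\sl with the same constant}. Going back to the old ones, we obtain $h\le C_1\Lambda(PMP^{-1})$, $|D^sb|$-a.e. Lemma \ref{rank} gives $h=0$, that is, $\sigma\le0$.

By Lemma \ref{weaksol}(i), $\rho\bar\beta=0$. This holds for every weak limit $\bar\beta$, so the nonnegative sequence $\rho\,\beta(u_n/\theta)$ tends to zero in $L^1_{loc}(\Omega)$. The same is then true of $\rho\,(u_n-\rho-c)^+$. Since $c\le c_0e^{\|\alpha\|_1}$ and $c_0$ is arbitrary, the proof is complete.\ep

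\section{Reversible solutions, strong stability}\label{stab}

We return to the backward problem. Formula \eqref{formula} is not available under \eqref{H} alone, and we use positivity instead.

\begin{Def}[Reversible solutions]
A solution to \eqref{back} is reversible if it is the difference of two bounded nonnegative weak solutions to $\partial_t\pi+\diver(\aa\pi)=0$.
\end{Def}

The function \eqref{formula} is of this form. By the uniqueness below, the definition therefore agrees with that of \cite{BJM} for OSLC coefficients and bounded data. On the approximations we assume that
\begin{equation}\label{Hn}
\sup_n\bigl(\|\aa_n\|_\infty+\|\pi_n^T\|_\infty+\|\alpha_n\|_1\bigr)<\infty,\qquad\diver\aa_n\le\alpha_n(t),\quad\alpha_n\ge0.
\end{equation}
If $\nu_n>0$, no other regularity of $\aa_n$ is required, and $\pi_n$ is the solution to \eqref{visc} given by Lemma \ref{parabolic}. If $\nu_n=0$, it is understood that $\aa_n\in L^1(0,T;BV_{loc})$ and that $\pi_n$ is the reversible solution.

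\begin{Th}[Strong stability]\label{strong}
Let $\aa$ satisfy \eqref{H}, for instance let $\aa$ be bounded and satisfy \eqref{OSLC}. For each $\pi^T\in L^\infty(\R^N)$, problem \eqref{back} has a unique reversible solution $\pi$.

Assume moreover \eqref{Hn}, $0<\nu_n\to0$, $\pi_n^T\to\pi^T$ in $L^1_{loc}(\R^N)$, and \eqref{threshold}. Then $\pi_n\to\pi$ in $L^p_{loc}(\Omega)$ for all $1\le p<\infty$. If the $\alpha_n$ are equi-integrable, in particular if $\aa_n=\aa$, then
$$\pi_n\to\pi\quad\mbox{in }C([0,T],L^p_{loc}(\R^N)),\qquad1\le p<\infty.$$
\end{Th}

\begin{Prop}[Weak stability]\label{weak}
Assume \eqref{H}, \eqref{Hn}, $0\le\nu_n\to0$, and $\pi_n^T\rightharpoonup\pi^T$ weakly-$*$. Suppose that $\aa_n\to\aa$ in $L^1_{loc}(\Omega)$, or that $\aa_n\rightharpoonup\aa$ weakly-$*$ with a uniform bound in $L^1(0,T;BV_{loc})$. Then $\pi_n\to\pi$ in $C([0,T],L^\infty w*)$.
\end{Prop}

Existence and uniqueness are essentially known \cite{ABRV,BB}, and Proposition \ref{weak} is a direct consequence of them. The new assertion is the strong convergence. Its proof gives uniqueness again, without using these references.

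\medskip
\noindent{\bf Proof of Theorem \ref{strong}.}\ Suppose first that all data are nonnegative. We reverse time, so that $\pi_n$ becomes a solution $u_n$ to \eqref{fwdn}, with $\rho^0=\pi^T$. By Lemma \ref{parabolic}, \eqref{hyp} holds. The fluxes are bounded in $L^2_{loc}(\Omega)$, so a subsequence converges in $C([0,T],L^\infty w*)$. Its limit $\bar u$ is a bounded nonnegative weak solution to \eqref{fwd}.

Let $\rho_1$ be any such solution, and apply Proposition \ref{comparison} to $\rho=(\bar u+\rho_1)/2$. We get $(u_n-\rho)^+\to0$ locally in measure on $\{\rho>0\}$. On $\{\rho=0\}$, the nonnegative functions $u_n$ tend weakly to $\bar u=0$, hence strongly. Thus $(u_n-\rho)^+\to0$ in $L^1_{loc}(\Omega)$, and $\bar u\le\rho$. Lemma \ref{weaksol}(i), applied to $\rho-\bar u$, gives $\bar u=\rho=\rho_1$. Finally,
$$|u_n-\rho|=2(u_n-\rho)^+-(u_n-\rho)\rightharpoonup0.$$
So the whole sequence converges in $L^1_{loc}(\Omega)$, and in $L^p_{loc}(\Omega)$ because it is bounded.

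The choice $b_n=b$, $u_n^0=\rho^0$ proves existence and uniqueness of bounded nonnegative solutions. Splitting $\pi^T$ into its positive and negative parts gives a reversible solution. If $\pi^1-\pi^2$ and $\pi^3-\pi^4$ are two of them, then $\pi^1+\pi^4$ and $\pi^2+\pi^3$ are nonnegative with the same data, so they coincide. Convergence for signed data follows by linearity, since $(\pi_n^T)^\pm\to(\pi^T)^\pm$.

It remains to prove uniformity in time, again for nonnegative data. Let $t_n\to t$. Up to a subsequence, $u_n(s)\to\rho(s)$ in $L^2(\omega\,dx)$ for a.e. $s$, and for $s=0$. Take such an $s<t$, or $s=0$ if $t=0$. By \eqref{energy},
$$\limsup_n\int\omega\,u_n(t_n)^2\le\exp\Bigl(\limsup_n\int_s^{t_n}(\alpha_n+C)\Bigr)\int\omega\,\rho(s)^2.$$
As $s\to t$, the right-hand side tends to $\int\omega\rho(t)^2$, by equi-integrability and Lemma \ref{weaksol}(ii). Since $u_n(t_n)\rightharpoonup\rho(t)$, this convergence is strong in $L^2(\omega\,dx)$. As $\rho$ is strongly continuous, $u_n\to\rho$ in $C([0,T],L^2(\omega\,dx))$, and the $L^\infty$ bound gives the other exponents.\ep

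\noindent{\bf Proof of Proposition \ref{weak}.}\ Let $f_n$ be the solution with data $(\pi_n^T)^+$ or $(\pi_n^T)^-$. It obeys the $L^\infty$ bound of Lemma \ref{parabolic}, which passes to the limit of zero viscosity. Along a subsequence, $f_n\to f\ge0$ in $C([0,T],L^\infty w*)$. In the first case $\aa_nf_n\rightharpoonup\aa f$ is clear. In the second case it holds because $\aa_n-\eta_\eps*\aa_n=O(\eps)$ in $L^1_{loc}(\Omega)$ uniformly in $n$, while $\eta_\eps*(\psi f_n)$ converges uniformly for every test function $\psi$ (take $\eta$ even). Hence every limit point of $\pi_n$ is a reversible solution to \eqref{back}, and equals $\pi$.\ep

\begin{Rmk}\label{rmkmoll}\rm
The mollification in space $\aa_n=\eta_{\eps_n}*\aa$ satisfies \eqref{Hn} with $\alpha_n=\alpha$, and $\aa_n-\aa=O(\eps_n)$ in $L^1_{loc}(\Omega)$. Thus Theorem \ref{strong} applies as soon as $\eps_n=o(\sqrt{\nu_n})$.
\end{Rmk}

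\section{Optimality of the threshold}\label{optimal}

We now show that no OSLC coefficient tolerates all perturbations of a size larger than \eqref{threshold}. The construction carries the oscillation of \cite{DGS} along a transport flow.

\begin{Th}\label{sharp}
Let $\aa\in L^\infty(\Omega)$ satisfy \eqref{OSLC}, and let $\pi^T\in L^\infty(\R^N)$ be nonzero. Let $0<\delta_n\to0$ and $0\le\nu_n\le C\delta_n^2$. There exist coefficients $\aa_n$, with $\|\aa_n-\aa\|_\infty\le\delta_n$ and $\aa_n-\aa$ uniformly Lipschitz, such that the solutions $\pi_n$ with final data $\pi^T$ have no convergent subsequence in $L^1_{loc}(\Omega)$.
\end{Th}

In particular, the $\aa_n$ satisfy a uniform OSLC condition. With Theorem \ref{strong}, this means that strong convergence holds for all uniformly OSLC perturbations of size at most $\delta_n$ {\sl if and only if} $\delta_n=o(\sqrt{\nu_n})$.

\medskip
\bp Let $f$ be the first component of a transport flow. It is Lipschitz, and $\partial_tf+\aa\cdot\nabla f=0$. By \eqref{formula}, $\nabla f\ne0$ a.e. on $\{\pi\ne0\}$, and this set has positive measure by weak continuity in time. So we can choose $j$ and $\psi\in C_c^\infty(\Omega)$ with $\int\psi\,\pi\,\partial_jf\ne0$. We set
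$$\aa_n=\aa+\delta_n\sin(f/\delta_n)\,e_j.$$
Suppose that a subsequence of $\pi_n$ converges strongly. By Proposition \ref{weak}, its limit is $\pi$. The gradient of $f$ vanishes a.e. on the preimage of a null set. Hence, for $g$ bounded with bounded support, the image of $g\pi\,dt\,dx$ by $f$ is absolutely continuous. The Riemann--Lebesgue lemma and the strong convergence give
\begin{equation}\label{RL}
\int_\Omega g\,\pi_n\cos(kf/\delta_n)\to0,\qquad k=1,2.
\end{equation}
We test \eqref{visc} with $\psi\cos(f/\delta_n)$. Using the equation for $f$, \eqref{RL}, and the bound on $\sqrt{\nu_n}\nabla\pi_n$, we find
\begin{equation}\label{contra}
\int_\Omega\psi\,\pi_n\,\partial_jf\,\sin^2(f/\delta_n)+\frac{\nu_n}{\delta_n}\int_\Omega\sin(f/\delta_n)\,h\cdot\nabla\pi_n\to0,\qquad h=\psi A^t\nabla f.
\end{equation}
The second term is absent if $\nu_n=0$, and we claim that it tends to zero in general. Since $(\nu_n/\delta_n)\nabla\pi_n$ is bounded in $L^2_{loc}(\Omega)$, it suffices to check this for $h\in C_c^\infty(\Omega)$. The term then equals
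$$-\frac{\nu_n}{\delta_n^2}\int_\Omega\pi_n\,h\cdot\nabla f\,\cos(f/\delta_n)+O(\delta_n),$$
and \eqref{RL} applies. By \eqref{RL} again, the first term of \eqref{contra} tends to $\frac12\int\psi\,\pi\,\partial_jf\ne0$, a contradiction.\ep

\section{Nonconvergence for mollified coefficients}\label{example}

In Theorem \ref{sharp} the oscillations are put into the coefficients on purpose. One could still hope for strong convergence when $\aa$ is only mollified, or is perturbed smoothly. The next example rules out both.

\begin{Th}\label{moll}
Let $N=1$, $T=1$, $A=1$, and let all final data equal $1$. There is a bounded coefficient $\aa$, nonincreasing in $x$, such that
$$\liminf_{k\to\infty}\ \inf_{0\le t\le1/2}\ \int_0^1|\pi_k(t,x)-\pi(t,x)|\,dx>0$$
in each of the following cases:

\noindent(i) $\aa_k=\eta_{\eps_k}*\aa$, where $\eta$ is any mollifier, $\eps_k=2^{-k^2-2}$, and $0\le\nu_k\le C\eps_k^2$;

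\noindent(ii) $\aa_k=\aa+2^{k-k^2-3}$ and $\nu_k=0$.
\end{Th}

The coefficient $(\aa(t,x_1),0,\dots,0)$ gives the same conclusion in any dimension. In the proof we use that a coefficient nonincreasing in $x$ has a unique forward Filippov flow $X(s,t,x)$. This flow is $1$-Lipschitz in $x$ and is the limit of the mollified flows. The reversible solution with final data $1$ is $\partial_xX(1,t,x)$, see \cite{BJ,BJM,LS}.

\medskip
\bp {\sl Step 1: the coefficient.} Let $j:[0,1]\times\R\to[\frac12,1]$ be Borel, nonincreasing in $t$, and $1$-periodic in $y$ with mean $1-t/2$. Put $Z(t,y)=\int_0^yj(t,\cdot)$. For $s<t$, the difference $Z(t,y)-Z(s,y)$ is nonincreasing in $y$, and equals $-y(t-s)/2$ at integers. So $Z$ is locally Lipschitz, and its upper right derivative in time, $w(t,y)$, is nonincreasing in $y$. Define $v$ by $v(t,Z(t,y))=w(t,y)$. Then $v$ is nonincreasing in $x$, its trajectories are the curves $Z(\cdot,y)$, and
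\begin{equation}\label{period}
v(t,0)=0,\qquad v(t,x+1-t/2)=v(t,x)-1/2.
\end{equation}

Let $d_i(y)$ be the $i$-th binary digit of the fractional part of $y$. For $k\ge1$ set
$$\tau_k(y)=\sum_{l\ge k}2^{k-l-1}d_{l^2-k^2+1}(y),\qquad j_k(t,y)=1-\tfrac12{\bf 1}_{\tau_k(y)<t}.$$
Each $\tau_k$ is uniformly distributed on $[0,1]$, so the construction applies and gives $Z_k,w_k,v_k$. We take $\aa=\min(0,\max(v_1,-\frac12))$, which equals $v_1$ for $0\le x\le1-t/2$. Thus the particle with label $y\in(0,1)$ is compressed exactly once, by a factor $2$, at time $\tau_1(y)$. Since $\tau_1\ge\frac12$ on $(\frac12,1)$,
\begin{equation}\label{half}
\partial_yZ_1(t,y)=1,\qquad\pi(t,Z_1(t,y))=\tfrac12\qquad\mbox{for }t\le\tfrac12,\ \tfrac12<y<1.
\end{equation}

{\sl Step 2: the limit cell.} We have $\tau_k(y)=\frac12d_1(y)+\frac12\tau_{k+1}(2^{2k+1}y)$. Hence $Z_k$ converges uniformly to the function $Z_\infty$ associated with
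$$j_\infty=1-\min(t,\tfrac12)\ \mbox{ on }[0,\tfrac12),\qquad j_\infty=1-(t-\tfrac12)^+\ \mbox{ on }[\tfrac12,1).$$
Thus $w_k\rightharpoonup w_\infty$, and the inverses $Y_k(t,\cdot)$ of $Z_k(t,\cdot)$ converge uniformly. For any $\gamma>0$ and large $k$, the function $v_k=w_k(t,Y_k)$ lies between the two functions $w_k(t,Y_\infty\pm\gamma)$. As $w_\infty$ is Lipschitz in $y$, it follows that $v_k\rightharpoonup v_\infty$ locally weakly-$*$.

For $k\le\infty$, let $\tilde v_k=\eta_{1/8}*v_k$ in case (i), and $\tilde v_k=v_k+\frac18$ in case (ii). Let $\Phi_k$ be its flow map from time $0$ to time $1$. By \eqref{period}, $|\tilde v_k-v_k|\le\frac12$, and $f_k(x)=\Phi_k(x)-x/2$ is $1$-periodic. We apply Proposition \ref{weak} after multiplying the fields by a cutoff equal to $1$ on a large interval. It gives $f_k'\rightharpoonup f_\infty'$.

We claim that $f_\infty$ is not constant. With $\zeta(t)=Z_\infty(t,\frac12)$, we have for $|x|\le\frac14$
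$$v_\infty(t,\zeta(t)+x)-\dot\zeta(t)=\begin{cases}x^-/(1-t),&t<1/2,\\-x^+/(\frac32-t),&t>1/2.\end{cases}$$
We follow trajectories in the relative position $x$, and use $\Phi_\infty'=\exp\int_0^1\partial_x\tilde v_\infty\,dt$.

In case (i), let $x_*<x^*$ be the extreme points of the support of $\eta_{1/8}$. The trajectory starting at $x^*$ stays there until $t=\frac12$, with $\partial_x\tilde v_\infty=0$. Afterwards it lies in $(x_*,x^*)$, where $\partial_x\tilde v_\infty>-1/(\frac32-t)$. Hence $\Phi_\infty'>\frac12$ at its starting point. In case (ii), a trajectory starting in $(-\frac1{16},0)$ crosses $0$ transversally at a time $t_1\in(0,\frac12)$, and then stays in $(0,\frac18)$. For such trajectories, $\Phi_\infty'=(1-t_1)/2<\frac12$. The claim is proved.

Consequently, for some nonzero frequency, the Fourier coefficient of $f_k$ stays away from zero for large $k$. This property survives convolution with a Gaussian of bounded variance. So, if $G$ is a standard normal variable and $s_0$ is fixed, there is $\gamma>0$ such that
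\begin{equation}\label{oscil}
\osc_{x}\ \mathbb E f_k(x+sG)\ge\gamma\qquad\mbox{for }0\le s\le s_0\mbox{ and large }k.
\end{equation}

{\sl Step 3: rescaling.} Put
$$L=2^{-(k-1)^2},\qquad\ell=2^{1-k^2},\qquad h=2^{1-k}.$$
Then $\ell/h=hL$, $\eps_k=\ell/8$, and the constant in (ii) is $\ell/(8h)$. Let $I=[y_0,y_0+L)\subset[\frac12,1)$ be a dyadic interval. On $I$ we have $\tau_1(y)=t_0+h\,\tau_k((y-y_0)/\ell)$ for some $t_0\ge\frac12$. With $\xi(s)=Z_1(s,y_0)$, it follows that for a.e. $s$ and for $x\in Z_1(s,I)$,
\begin{equation}\label{tube}
\aa(s,x)=\dot\xi(s)+{\bf 1}_{t_0<s<t_0+h}\ \frac\ell h\,v_k\Bigl(\frac{s-t_0}h,\frac{x-\xi(s)}\ell\Bigr).
\end{equation}
Let $\mathcal T$ be the set of such $(s,x)$ with $x$ at distance more than $\eps_k$ from the ends of $Z_1(s,I)$. In $\mathcal T$, the coefficient $\aa_k$ is given by \eqref{tube} with $\tilde v_k$ in place of $v_k$, except that in case (ii) a constant is added outside the time interval $(t_0,t_0+h)$. In particular $|\aa_k-\aa|\le\ell/h$ in $\mathcal T$.

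Let $t\le\frac12$ and $x=Z_1(t,y)$, with $y$ in the middle third $I'$ of $I$. The point $Z_1(s,y)$ stays at distance at least $L/6$ from the ends of $Z_1(s,I)$. Since $\aa$ is nonincreasing, the trajectory of $\aa_k$ from $(t,x)$ stays within $\ell/h=o(L)$ of it as long as it is in $\mathcal T$. So it never leaves $\mathcal T$ if $k$ is large. On $Z_1(t,I')$, the flow of $\aa_k$ is therefore a translation, followed by a rescaled copy of $\Phi_k$, followed by another translation. If $\nu_k=0$, we obtain $\pi_k=\partial_xp_k$ with
\begin{equation}\label{pk}
p_k(t,x)=\frac x2+c_1+\ell\,\mathbb E f_k\Bigl(\frac{x-c_2}\ell+s_kG\Bigr)+o(\ell)\qquad\mbox{on }Z_1(t,I'),
\end{equation}
where $c_1,c_2$ do not depend on $x$, $s_k=0$, and there is in fact no error term.

We check that \eqref{pk} also holds in case (i) with $\nu_k>0$, with $s_k$ bounded and a uniform error. Now $\pi_k=\partial_xp_k$ with $p_k(t,x)=\mathbb EX(1)$, where
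$$X(s)=x+\int_t^s\aa_k(s',X(s'))\,ds'+W(s)-W(t),$$
and $W$ is $\sqrt{2\nu_k}$ times a Brownian motion. For a nonincreasing drift, adding $W$ moves a trajectory by at most $\osc W$. Indeed, the drift cannot increase the gap on an interval where the gap keeps its sign. So if $\osc W\le L/12$, the path stays in $\mathcal T$, and
$$X(1)=\xi(1)+\ell\,\Phi_k\Bigl(\frac{x-\xi(t)+W(t_0)-W(t)}\ell\Bigr)+W(1)-W(t_0+h)+e,$$
with $|e|\le\osc_{[t_0,t_0+h]}W$. For the other paths, comparison with $W=0$ gives $|e|\le3\osc W$. Hence $\mathbb E|e|\le C(\sqrt{\nu_kh}+\nu_k/L)=o(\ell)$. This is \eqref{pk}, with $s_k^2=2\nu_k(t_0-t)/\ell^2\le C$.

By \eqref{oscil} and \eqref{pk}, for large $k$ the integral of $|\pi_k-\frac12|$ is at least $\gamma\ell/2$ on each interval of length $\ell$ contained in $Z_1(t,I')$. By \eqref{half}, the intervals $Z_1(t,I')$ have length $L/3\gg\ell$ and total length $1/6$, and $\pi=\frac12$ on them. The theorem follows.\ep

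\begin{Rmk}\rm
For $\nu_k=0$, the functions $\pi_k$ in case (i) are the Jacobians of the mollified flows. Thus the strong convergence of these Jacobians in one dimension, stated in Proposition 2.1 of the preprint version of \cite{LS}, does not hold without further assumptions.
\end{Rmk}

\appendix
\section{Appendix}

We recall the classical estimates for the viscous equation, written forward in time.

\begin{Lm}\label{parabolic}
Let $b\in L^\infty(\Omega)$ with $\diver b\ge-\alpha(t)$, $\alpha\in L^1_+(0,T)$. Let $A$ be bounded with $A\xi\cdot\xi\ge\kappa|\xi|^2$, and let $0<\nu\le1$. For $u^0\in L^\infty(\R^N)$, the problem
$$\partial_tu+\diver(bu)=\nu\diver(A\nabla u),\qquad u(0,\cdot)=u^0,$$
has a unique solution in $C([0,T],L^2(\omega\,dx))\cap L^2(0,T;H^1(\omega\,dx))$. It is nonnegative if $u^0$ is, and $|u(t,x)|\le\|u^0\|_\infty e^{\int_0^t\alpha}$. Moreover, for $s\le t$,
\begin{equation}\label{energy}
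\int\omega\,u(t)^2+\kappa\nu\int_s^t\!\!\int\omega|\nabla u|^2\le e^{\int_s^t(\alpha+C)}\int\omega\,u(s)^2,
\end{equation}
where $C$ depends only on $\|b\|_\infty$, $\|A\|_\infty$ and $\kappa$.
\end{Lm}
\bp Since $|\nabla\omega|\le\omega$, the form $\int(\nu A\nabla u-bu)\cdot\nabla(\omega v)$ is bounded on $H^1(\omega\,dx)$ and satisfies G\r{a}rding's inequality. The variational theory of parabolic equations gives existence and uniqueness. For a.e. $t$, we have $\int b\cdot\nabla f\le\alpha\int f$ for all $0\le f\in W^{1,1}(\R^N)$. Therefore
$$2\int u\,b\cdot\nabla(\omega u)=\int b\cdot\nabla(\omega u^2)+\int u^2\,b\cdot\nabla\omega\le(\alpha+\|b\|_\infty)\int\omega u^2.$$
Taking $v=u$ and using the inequalities of Young and Gronwall, we get \eqref{energy}. The same computation applies to the positive part of a subsolution. The pointwise bounds follow, because $0$ is a solution and $\|u^0\|_\infty e^{\int_0^t\alpha}$ is a supersolution.\ep

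\begin{thebibliography}{99}

\bibitem{Al} G. Alberti, Rank one property for derivatives of functions with bounded variation, {\it Proc. Roy. Soc. Edinburgh Sect. A} 123 (1993), 239--274.

\bibitem{AA} G. Alberti, L. Ambrosio, A geometrical approach to monotone functions in $\R^n$, {\it Math. Z.} 230 (1999), 259--316.

\bibitem{A} L. Ambrosio, Transport equation and Cauchy problem for $BV$ vector fields, {\it Invent. Math.} 158 (2004), 227--260.

\bibitem{ABRV} L. Ambrosio, S. Bianchini, F. Renzi, F. Vitillaro, Non-branching properties of Regular Lagrangian Flows and well posedness of the continuity equation in the class of nonnegative solutions, arXiv:2610.17129.

\bibitem{BBJ} F. Ben Belgacem, P.-E. Jabin, Compactness for nonlinear transport equations, arXiv:1108.4020.

\bibitem{BB} S. Bianchini, P. Bonicatto, A uniqueness result for the decomposition of vector fields in $\R^d$, {\it Invent. Math.} 220 (2020), 255--393.

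\bibitem{BCC} P. Bonicatto, G. Ciampa, G. Crippa, On the advection-diffusion equation with rough coefficients: weak solutions and vanishing viscosity, arXiv:2107.03659.

\bibitem{B} F. Bouchut, Renormalized solutions to the Vlasov equation with coefficients of bounded variation, {\it Arch. Ration. Mech. Anal.} 157 (2001), 75--90.

\bibitem{BJ} F. Bouchut, F. James, One-dimensional transport equations with discontinuous coefficients, {\it Nonlinear Anal.} 32 (1998), 891--933.

\bibitem{BJM} F. Bouchut, F. James, S. Mancini, Uniqueness and weak stability for multi-dimensional transport equations with one-sided Lipschitz coefficient, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 4 (2005), 1--25; arXiv:math/0403402.

\bibitem{CS} P. Cardaliaguet, P. E. Souganidis, On first order mean field game systems with a common noise, {\it Ann. Appl. Probab.} 32 (2022).

\bibitem{DGS} C. De Lellis, P. Gwiazda, A. \'Swierczewska-Gwiazda, Transport equation with integral terms, arXiv:1602.03193.

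\bibitem{DPL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, {\it Invent. Math.} 98 (1989), 511--547.

\bibitem{G} N. A. Gusev, On the one-dimensional continuity equation with a nearly incompressible vector field, arXiv:1610.08848.

\bibitem{LS} P.-L. Lions, B. Seeger, Transport equations and flows with one-sided Lipschitz velocity fields, arXiv:2306.13288.

\end{thebibliography}

\end{document}
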